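# Selmer groups and pairings over $p$-adic Lie extensions; the non-ordinary case

Claude

*Autonomous unpublished manuscript*

Let $A$ be an abelian variety over a number field $F$, and let $F_\infty/F$ be a $\mathbb Z_p$-extension. The Pontryagin dual $X(A)$ of the $p$-primary Selmer group of $A$ over $F_\infty$ may have positive rank over the Iwasawa algebra. One would still like a Cassels–Tate pairing on its torsion submodule $t(X(A))$. More generally, for a lattice $T$ in a $p$-adic representation $V$, with Tate dual $\check T$, one would like a pseudo-isomorphism

$$t(X(T))\sim t(X(\check T))^\iota, \tag{FE}$$

where $\iota$ is the involution $\gamma\mapsto\gamma^{-1}$. Perrin-Riou [22, Théorème 4.2.1] proves the corresponding equality of characteristic ideals for a $\mathbb Z_p^2$-extension and its sub-$\mathbb Z_p$-extensions. She assumes that $p$ is odd and $V$ is ordinary. She also assumes, over the $\mathbb Z_p^2$-extension, that the Selmer module is torsion, that finitely many places lie above $p$, and that certain global and local invariants vanish.

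We prove the following.

- For every prime $p$, every finitely ramified $p$-adic Lie extension with torsion-free pro-$p$ Galois group, commutative or not, and every de Rham $V$, we construct the pairing and determine its kernel. Suppose $V$ satisfies Panchishkin's condition at the *ramified* places above $p$. Then the pairing is non-degenerate, up to pseudo-null modules and explicit exceptional-zero terms (Theorem 4.1.1).
- In particular, (FE) holds over **every** $\mathbb Z_p^d$-extension for **every** abelian variety that is potentially ordinary, toric part allowed, at the ramified places (Corollary 4.2.1).
- In the dihedral situation the torsion module has the form $M\oplus M$, also for $p=2$ (Theorem 5.1.1).
- Without ordinarity, (FE) is **false**, even for characteristic ideals. For every odd $p$ the $\mu$-invariants can differ over the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$ (Theorem 6.1.1). For an elliptic curve with good reduction above $p=3$, the torsion module can be pseudo-isomorphic to $\mathbb Z_3(\rho^{-1})$ with $\rho$ of infinite order (Theorem 6.2.1).

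The functional equation goes back to Greenberg [8]. Nekovář [19] constructs pairings on Selmer complexes over $\mathbb Z_p^d$-extensions, with Greenberg's local conditions and with local error terms. For commutative extensions and ordinary $V$, away from the prime $(p)$ and from exceptional zeros, our duality and dihedral statements are essentially his; see also Howard [10]. Lai–Longhi–Tan–Trihan [13] prove the equality of characteristic ideals for potentially ordinary abelian varieties, an equality that reads $0=0$ in positive rank. Lee [14] obtains (FE) for $d=1$ assuming a control theorem. Hao–Lim [9] obtain it for the cyclotomic extension, and treat characteristic ideals in several variables under a finite generation hypothesis. The non-commutative results [11], [15], [26] concern extensions containing the cyclotomic one, and either torsion Selmer modules or ranks and $p$-primary parts. Part (1) of Theorem 4.1.1 extends the supersingular dualities of Wingberg [25] and Matar [17].

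We use Nekovář's products on cones. As local conditions we take the *saturations of the universal norms*, by analogy with Flach's construction over $\mathbb Z_p$ [6]. Saturating removes the error terms in the duality, and a local study shows that it changes the Selmer module only at exceptional zeros.

**Contents.** 1. Algebraic preliminaries. 2. Selmer modules and universal norms. 3. Construction of the pairings. 4. Consequences. 5. The dihedral situation. 6. The non-ordinary situation.

## 1. Algebraic preliminaries

**1.1. Adjoints.** Let $\Gamma$ be a torsion-free pro-$p$ $p$-adic Lie group of positive dimension. Every infinite compact $p$-adic Lie group has such an open subgroup. The ring $\Lambda=\mathbb Z_p[[\Gamma]]$ is a noetherian local Auslander regular domain [24], with skew field of fractions $\mathcal Q$.

For a finitely generated module $M$, put $a^i(M)=\operatorname{Ext}^i_\Lambda(M,\Lambda)$. The module is *pseudo-null* if $a^0(M)=a^1(M)=0$. For $N\subset M$, let $N^{\rm sat}$ be the inverse image of $t(M/N)$. We use these standard facts.

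- Pseudo-null modules form a Serre subcategory. It contains $a^i(M)$ for $i\ge2$, and $a^1(M)$ for $M$ torsion-free.
- For $M$ torsion, $a^1(M)=\operatorname{Hom}(M,\mathcal Q/\Lambda)$. If $\Gamma$ is abelian, this is pseudo-isomorphic to $M$.
- If $\dim\Gamma\ge2$, modules finitely generated over $\mathbb Z_p$ are pseudo-null. If $\dim\Gamma=1$, then $\Gamma\cong\mathbb Z_p$.
- Induction from a closed subgroup is exact and commutes with $t$ and the $a^i$.

For a complex $C$ with bounded finitely generated cohomology, put $C^*=R\operatorname{Hom}(C,\Lambda)$. The hyperext spectral sequence gives a sequence, exact modulo pseudo-null modules,

$$0\to a^1(H^{1-i}(C))\to H^i(C^*)\to a^0(H^{-i}(C))\to0. \tag{1}$$

**1.2. Construction of a pairing.** Let $C$ and $C'$ be such complexes, of left and right modules respectively. A pairing of complexes $(\ ,\ ):C\times C'\to\Lambda[-n]$ is *pseudo-perfect* if $C\to C'^*[-n]$ induces pseudo-isomorphisms on cohomology.

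Take $n=3$. Let $z,z'$ be $2$-cocycles with torsion classes. Write $z=dy$ with $y\in\mathcal Q\otimes C^1$, and set

$$\langle z,z'\rangle=(y,z')\bmod\Lambda .$$

This defines a pairing $t(H^2(C))\times t(H^2(C'))\to\mathcal Q/\Lambda$, which depends only on the homotopy class of $(\ ,\ )$.

**1.2.1. Lemma.** *If $(\ ,\ )$ is pseudo-perfect, then $t(H^2(C))\to a^1(t(H^2(C')))$ is a pseudo-isomorphism.*

*Proof.* Replace $C'$ by a bounded complex of finite free modules. A pseudo-isomorphism induces one on torsion submodules, so we may assume $C=\operatorname{Hom}(C',\Lambda)[-3]$. Our map is then, up to sign, the edge map $t(H^2(C))\to a^1(H^2(C'))$ of (1), followed by restriction to $t(H^2(C'))$. Both are pseudo-isomorphisms. □

## 2. Selmer modules and universal norms

**2.1. Notation.** Let $p$ be any prime, and let $F_\infty/F$ be Galois with group $\Gamma$ as in §1.1. Let $V$ be a $p$-adic representation of $G_F$, de Rham above $p$, and let $T$ be a stable lattice. We assume that $V$ and $F_\infty$ are unramified outside a finite set $S$ containing the places above $p\infty$. Put $\check T=T^*(1)$ and $\check V=V^*(1)$. Write $\Gamma_v\subset\Gamma$ for a decomposition group; it is trivial or infinite.

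For a local field $L$, let $H^1_f(L,T)$ and $H^1_f(L,V/T)$ be the inverse image and the image of $H^1_f(L,V)$. The groups $H^1_f(L,T)$ and $H^1_f(L,\check V/\check T)$ are exact annihilators of each other [3, 3.8]. As in [22], put

$$X(T)=\Big(\varinjlim_{L\subset F_\infty}H^1_f(L,\check V/\check T)\Big)^\vee .$$

Thus $X(A)=X(T_pA^t)$.

**2.2. Iwasawa modules.** Let $\mathbb T=\Lambda\otimes T$, with $g(\lambda\otimes x)=\lambda g^{-1}\otimes gx$. Its cohomology is Iwasawa cohomology. The right module $\mathbb T'=\operatorname{Hom}_\Lambda(\mathbb T,\Lambda)(1)$ is $(\Lambda\otimes\check T)^\iota$.

Write $C(M)$ and $C_v(M)$ for the continuous cochain complexes of $G_{F,S}$ and $G_{F_v}$. For finite $v$, local duality [7, 1.6.12], [16] says that the cup product induces

$$C_v(\mathbb T)\cong C_v(\mathbb T')^*[-2]. \tag{2}$$

In particular, the $\Lambda$-valued pairing on $H^1$ is non-degenerate modulo torsion. Put

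$$N_v(T)=\varprojlim_L\bigoplus_{w\mid v}H^1_f(L_w,T),\qquad P_v(T)=H^1(F_v,\mathbb T)/N_v(T),\qquad \bar N_v(T)=N_v(\check T)^\perp .$$

Orthogonality at each finite level gives $\bar N_v(T)\supset N_v(T)^{\rm sat}$. The module $P_v(T)$ is a projective limit of free $\mathbb Z_p$-modules, so it has no $p$-torsion.

The dual of localization is a map $\partial:\bigoplus_{v\in S}P_v(T)\to X(T)$. Define

$$Z(T)=\partial\Big(\bigoplus_v t(P_v(T))\Big),\qquad Y(T)=X(T)\big/\partial\Big(\bigoplus_v\bar N_v(T)/N_v(T)\Big).$$

**2.3. Universal norms.** We say that $V$ is *Panchishkin* at $v\mid p$ if there is an exact sequence $0\to V^+\to V\to V^-\to0$ of $G_{F_v}$-representations with $\operatorname{Fil}^0D_{\rm dR}(V^+)=0$ and $\operatorname{Fil}^0D_{\rm dR}(V^-)=D_{\rm dR}(V^-)$. Then $\check V$ is Panchishkin too, with $\check V^\pm=(V^\mp)^*(1)$. Ordinary representations are Panchishkin. Consider the hypothesis

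(Pan) $V$ is Panchishkin at every $v\mid p$ that ramifies in $F_\infty$.

Call $v$ *exceptional* if $v\mid p$, $\dim\Gamma_v=1$, and both of the following conditions fail. Here $L$ runs over the finite layers of $F_{\infty,v}/F_v$.

(a) $V$ is Panchishkin at $v$, and $H^0(L,V^-)=H^0(L,\check V^-)=0$ for all $L$.

(b) $v$ is unramified in $F_\infty$, and $D_{{\rm cris},L}(V\oplus\check V)^{\varphi=1}=0$ for all $L$.

**2.3.1. Proposition.** *Assume (Pan), and let $v\in S$. Then $\bar N_v(T)=N_v(T)^{\rm sat}$. If $v$ is not exceptional, $t(P_v(T))$ is pseudo-null. If $v$ is exceptional, $t(P_v(T))$ is induced from a finite free $\mathbb Z_p$-module on which $\Gamma_v$ acts through a finite quotient.*

For abelian varieties, the last assertion is due to Lee [14, Theorem A].

*Proof.* By induction from $\Gamma_v$, we may work over $k=F_v$ and assume $\Gamma=\Gamma_v$, now possibly trivial. Write $N,P$ for $N_v(T),P_v(T)$. The first assertion amounts to

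$$\operatorname{rk}N_v(T)+\operatorname{rk}N_v(\check T)\ge\operatorname{rk}H^1(k,\mathbb T). \tag{3}$$

If $\Gamma=1$, this is [3, 3.8], and $P$ is torsion-free.

Let $\Gamma$ be infinite. For any lattice, the Iwasawa $H^0$ vanishes and the Iwasawa $H^2$ is finitely generated over $\mathbb Z_p$. Hence $H^1(k,\mathbb T)$ has rank $[k:\mathbb Q_p]\dim V$ if $v\mid p$, and rank $0$ otherwise.

If $v\nmid p$, the extension contains the unramified $\mathbb Z_p$-extension of $k$. Unramified classes die there, so $P^\vee=\varinjlim H^1_f(L,\check V/\check T)=0$. From now on $v\mid p$.

If $\dim\Gamma=1$, the module $t(P)$ has no $p$-torsion, so it is finite free over $\mathbb Z_p$. The kernels of its maps to the groups $H^1(L,T)/H^1_f(L,T)$ are $\mathbb Z_p$-direct summands, and they decrease to $0$. One of them is therefore zero, and $\Gamma$ acts on $t(P)$ through a finite quotient.

*The Panchishkin case.* Let $N^+=H^1(k,\mathbb T^+)\subset H^1(k,\mathbb T)$. By the dimension formula of [3, 3.8.4], the codimension of $H^1_f(L,V^+)$ in $H^1(L,V^+)$ is $\dim H^0(L,\check V^-)\le\dim V$. So the image of $N^+$ in $P$ is finitely generated over $\mathbb Z_p$, and it is zero under (a). Thus $\operatorname{rk}N\ge[k:\mathbb Q_p]\dim V^+$. Together with the same bound for $\check T$, this proves (3) and shows that $N^{\rm sat}=(N^+)^{\rm sat}$.

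Consequently $t(P)$, modulo the image of $N^+$, is a subquotient of

$$t(H^1(k,\mathbb T^-))\cong a^1\big(H^2(k,\Lambda\otimes\check T^+)^\iota\big),$$

where the isomorphism comes from (2). If $\dim\Gamma\ge2$, this module vanishes and $t(P)$ is pseudo-null. If $\dim\Gamma=1$ and (a) holds, this $H^2$ has finite coinvariants under every open subgroup. Its characteristic series is then prime to every $\gamma^{p^n}-1$, and so $t(P)=0$.

*The unramified case.* Let $t_V=D_{\rm dR}(V)/\operatorname{Fil}^0$ and $n(V)=\dim_{\mathbb Q_p}t_V$. Then $n(V)+n(\check V)=[k:\mathbb Q_p]\dim V$. For large $m$, the fundamental exact sequence gives an exact sequence of Banach spaces $0\to V\to\mathcal B\to\mathcal B'\to0$, where

$$\mathcal B=(B_{\rm cris}^{\varphi=1}\cap\operatorname{Fil}^{-m}B_{\rm dR})\otimes V,\qquad \mathcal B'=(\operatorname{Fil}^{-m}B_{\rm dR}/B_{\rm dR}^+)\otimes V\supset t_V .$$

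Choose an open stable lattice $\mathcal B^\circ\subset\mathcal B$ with $\mathcal B^\circ\cap V=T$. Its image in $\mathcal B'$ is open. The ring $W(\bar{\mathbb F}_p)\subset A_{\rm inf}$ acts boundedly on $\mathcal B'$. So there is an $O_k$-lattice $M\subset t_V$ such that $O_L\otimes_{O_k}M\subset\mathcal B^\circ/T$ for all unramified $L$. The connecting maps

$$O_L\otimes_{O_k}M\to H^1_f(L,T)$$

are compatible with trace and corestriction, and after inverting $p$ they are the Bloch–Kato exponentials.

The limit of the sources is $\Lambda$-free of rank $n(V)$. The kernels have $\mathbb Z_p$-rank at most $\dim V$, so the limit map is injective. Hence $\operatorname{rk}N\ge n(V)$, which proves (3) and gives $\operatorname{rk}P=n(\check V)$.

Under (b), the exponential is an isomorphism onto $H^1_f(L,V)$, and $H^0(L,V)=H^2(L,V)=0$. Traces are surjective on the $O_L$, so $N\to H^1_f(L,T)$ has finite cokernel. The coinvariants of $H^1(k,\mathbb T)$ at level $L$ inject into $H^1(L,T)$. Those of $P$ therefore have $\mathbb Z_p$-rank at most $[L:k]\,n(\check V)=[L:k]\operatorname{rk}P$. So $t(P)$ has finite coinvariants at every level, and it vanishes. □

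## 3. Construction of the pairings

In this section $\mathbb T$ may be any finite free $\Lambda$-module with a continuous linear action of $G_{F,S}$ which, at each real place, comes from a $\mathbb Z_p$-lattice by extension of scalars. Put $\mathbb T'=\operatorname{Hom}_\Lambda(\mathbb T,\Lambda)(1)$.

**3.1. Complexes and products.** We follow [19, §1.3]. Given subcomplexes $U_v\subset C_v(M)$ for $v\in S$, let $\tilde C(M,U)$ consist in degree $i$ of the triples

$$(a,u,b)\in C^i(M)\oplus\bigoplus_vU_v^i\oplus\bigoplus_vC_v^{i-1}(M),\qquad d(a,u,b)=(da,\,du,\,u-a_S-db).$$

Here $a_S$ is the localization of $a$. For $N_v\subset H^1(F_v,M)$, let $U(N_v)$ consist of $C^0_v(M)$ and of the $1$-cocycles with class in $N_v$.

For $M=\mu_{p^n}$, $\mathbb Z_p(1)$ or $\Lambda(1)$, put $U^\circ_v=[C_v^0\to C_v^1\to dC^1_v]$. By class field theory, the sum of the local invariants identifies $H^3(\tilde C(\mathbb Z_p(1),U^\circ))$ with $\mathbb Z_p$. Extend this functional from cocycles to all $3$-cochains. This is possible because $\operatorname{Ext}^1_{\mathbb Z_p}(-,\mathbb Z_p)$ vanishes on torsion-free modules. Tensoring with the group rings of the finite quotients of $\Gamma$ and passing to the limit gives a map of complexes of bimodules

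$$\operatorname{tr}:\tilde C(\Lambda(1),U^\circ)\to\Lambda[-3].$$

Reduction modulo $p^n$ gives a trace for $\mu_{p^n}$.

Call local conditions $U,U'$ for $\mathbb T,\mathbb T'$ *orthogonal* if $U_v\cup U'_v\subset U_v^\circ$ for all $v$. For $U(N_v)$ and $U(N'_v)$ this means $N_v\perp N'_v$. For $x=(a,u,b)$ of degree $i$ and $x'=(a',u',b')$, set

$$x\cup x'=\big(a\cup a',\ u\cup u',\ b\cup a'_S+(-1)^iu\cup b'\big),\qquad (x,x')=\operatorname{tr}(x\cup x').$$

The Leibniz rule holds, so §1.2 applies.

**3.1.1. Lemma.** *Interchanging $\mathbb T$ and $\mathbb T'$ transposes the pairing $\langle\ ,\ \rangle$ on the modules $t(H^2)$.*

*Proof.* The transposition $\sigma$ of cochains satisfies $\sigma(c\cup c')=(-1)^{ij}\sigma c'\cup\sigma c$ in degrees $i,j$, and it is functorially homotopic to the identity [19, §3.4]. The subcomplexes $U(N_v)$ and $U^\circ_v$ contain all cochains below their top degree. They are therefore stable under the homotopy and under $\sigma$.

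On $\tilde C$, transposition turns $\cup$ into the product whose last component is $b\cup u'+(-1)^ia_S\cup b'$. That product is homotopic to $\cup$ through $(0,0,(-1)^ib\cup b')$. So $(\ ,\ )$ is graded commutative up to homotopy.

Finally, if $z=dy$ and $z'=dy'$ over $\mathcal Q$, then $0=\operatorname{tr}d(y\cup y')=(z,y')-(y,z')$. □

We use Poitou–Tate duality in the following form. Let $M$ be finite of $p$-power order, with Cartier dual $M'$. Suppose that each pair $(U_v,U'_v)$ is $(U(N_v),U(N_v^\perp))$ or, for finite $v$, one of $(0,C_v)$ and $(C_v,0)$. Then

$$H^i(\tilde C(M,U))\times H^{3-i}(\tilde C(M',U'))\to\mathbb Q_p/\mathbb Z_p\quad\text{is perfect.} \tag{PT}$$

Indeed, each group has a three-step filtration whose middle piece is the kernel of localization. On the middle pieces the product is the usual cochain formula for the Poitou–Tate pairing. The outer pieces are dual by the nine-term sequence. There is no cohomology above degree $3$, because $H^i(G_{F,S},M)\cong\bigoplus_{v\mid\infty}H^i(F_v,M)$ for $i\ge3$. See [20, §8.6], which includes $p=2$.

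Pass to the limit over the finite quotients of $\mathbb T$. Then $H^2(\tilde C(\mathbb T,U(N)))$ is the Pontryagin dual of the Selmer group of $\mathbb T^\vee(1)$ defined by the annihilators of the $N_v$. Likewise $H^3$ is dual to $H^0(F,\mathbb T^\vee(1))$. For $\mathbb T=\Lambda\otimes T$ we obtain

$$H^2(\tilde C(\mathbb T,U(N)))=X(T),\quad X(T)/Z(T),\quad Y(T)\qquad\text{for }N=N(T),\ N(T)^{\rm sat},\ \bar N(T). \tag{4}$$

**3.2. Duality.**

**3.2.1. Proposition.** *For each $v\in S$, let $N'_v\subset H^1(F_v,\mathbb T')$ be saturated, and let $N_v=N_v'^\perp$. Then the pairing between $\tilde C(\mathbb T,U(N))$ and $\tilde C(\mathbb T',U(N'))$ is pseudo-perfect.*

*Proof.* Write $U=U(N)$ and $U'=U(N')$. The value $(x,x')$ does not depend on $u'$, and it depends on $b'$ only modulo $U'$. So the pairing factors through the quasi-isomorphic quotient of $\tilde C(\mathbb T',U')$ formed by the pairs $(a',b'\bmod U')$.

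The triples $x$ with $u_v=0$ for all finite $v$ are orthogonal to the pairs $(0,b')$ supported at the finite places. By the five lemma it suffices to treat the two kinds of graded pieces.

*The global piece.* This is the pairing with conditions $(0,C_v)$ at the finite places and $(U_v,U'_v)$ at the infinite places. Both complexes have bounded finitely generated cohomology, so they are perfect. Continuous cochains are exact on compact modules, so $\mathbb F_p\otimes^L_\Lambda C(\mathbb T)=C(\mathbb F_p\otimes_\Lambda\mathbb T)$, and the same holds locally.

At an infinite place, $H^1$ is torsion, so $N_v$ and $N'_v$ are the whole groups. Write $\mathbb T=\Lambda\otimes T_v$ there. Then $U_v$ and $U'_v$ are complexes of finite free modules. They reduce to the conditions defined by the images of $H^1(F_v,T_v)$ and $H^1(F_v,\check T_v)$ in cohomology modulo $p$. These images are exact annihilators of each other.

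So the reduced pairing is perfect by (PT). By Nakayama's lemma, the pairing itself is perfect.

*The local pieces.* Let $v$ be finite and put $K=(C_v(\mathbb T')/U'_v)^*[-2]$. We must show that $U_v\to K$ is a pseudo-isomorphism on cohomology.

The quotient $C_v(\mathbb T')/U'_v$ has cohomology $P'=H^1(F_v,\mathbb T')/N'_v$ in degree $1$ and $H^2(F_v,\mathbb T')$ in degree $2$. Work modulo pseudo-null modules, and compare (1) for this quotient and for $C_v(\mathbb T')$. By (2), the map $K\to C_v(\mathbb T)$ is an isomorphism on $H^0$. It identifies $H^1(K)$ with the inverse image of $a^0(P')$, which is $N_v$. Finally $H^2(K)=a^1(P')=0$, because $P'$ is torsion-free.

The composite $U_v\to K\to C_v(\mathbb T)$ is the inclusion, which has exactly the same effect on cohomology. □

## 4. Consequences

**4.1. $p$-adic Lie extensions.**

**4.1.1. Theorem.** *Let $p$, $F_\infty/F$ and $T$ be as in §2.1. There is a sesquilinear pairing*

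$$\langle\ ,\ \rangle_T:t(X(T))\times t(X(\check T))\to\mathcal Q/\Lambda,\qquad\langle x,y\rangle_T=\iota\langle y,x\rangle_{\check T},$$

*with the following properties.*

1. *It comes from a pairing which induces a pseudo-isomorphism*
$$t(Y(T))\to a^1\big((t(X(\check T))/Z(\check T))^\iota\big).$$
*Up to pseudo-null modules, its left kernel is therefore the kernel of $t(X(T))\to Y(T)$.*
2. *Under (Pan), it induces a pseudo-isomorphism*
$$t(X(T))/Z(T)\to a^1\big((t(X(\check T))/Z(\check T))^\iota\big).$$
*Up to pseudo-null modules, $Z(T)$ and $Z(\check T)$ come only from the exceptional places, as described in 2.3.1.*
3. *Under (Pan), if no place is exceptional, then $t(X(T))\to a^1(t(X(\check T))^\iota)$ is a pseudo-isomorphism.*

*Proof.* The families $N(T)$ and $N(\check T)$ are orthogonal. So §3.1 and (4) give the pairing, and 3.1.1 gives its symmetry. It is the pull-back of the pairing attached to the larger families $\bar N(T)$ and $N(\check T)^{\rm sat}$. Proposition 3.2.1 and Lemma 1.2.1 apply to these, which proves (1). Parts (2) and (3) follow from 2.3.1. □

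**4.2. $\mathbb Z_p^d$-extensions.** Call an abelian variety *potentially ordinary* at $v\mid p$ if, over a finite extension, it has semi-abelian reduction with ordinary abelian part. Its Tate module is then Panchishkin at $v$.

By the Weil bounds, the Tate module of any abelian variety satisfies (b) at the places above $p$ unramified in $F_\infty$. It satisfies (a) at places of potentially good ordinary reduction.

**4.2.1. Corollary.** *Let $\Gamma\cong\mathbb Z_p^d$ and assume (Pan). Then (FE) holds if no place is exceptional, and also if $V\cong\check V$. In particular, if $A$ is potentially ordinary at the places ramified in $F_\infty$, then*

$$t(X(A))\sim t(X(A^t))^\iota .$$

*Proof.* By 4.1.1(2) and 2.3.1, the two sides of (FE) have isomorphic localizations at every prime $\mathfrak p$ of height one, except perhaps those dividing $\gamma-1$ for some $\gamma\ne1$ in the decomposition group of an exceptional place.

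Such a $\mathfrak p$ is generated by a cyclotomic polynomial in a primitive element of $\Gamma$. So it is $\iota$-stable and does not contain $p$. If $V\cong\check V$, then $X(T)_{\mathfrak p}\cong X(\check T)_{\mathfrak p}$. A finitely generated module over the discrete valuation ring $\Lambda_{\mathfrak p}$ is isomorphic to its twist by $\iota$. □

The hypotheses of [22, 4.2.1] imply (a) at every $v\mid p$, so the corollary contains that theorem.

**4.2.2. Remark.** The exceptional terms cannot be omitted in general. Let $F$ be real quadratic, let $p$ be odd and split in $F$, and let $F_\infty$ be cyclotomic.

The module $X(\mathbb Z_p(1))$ is the unramified Iwasawa module. Its coinvariants are finite, since $F$ has only one $\mathbb Z_p$-extension. The module $X(\mathbb Z_p)$ is dual to $H^1(G_{F_\infty,\{p,\infty\}},\mu_{p^\infty})$. It has rank $2$, while its coinvariants have rank $3$, the rank of the $p$-units of $F$. So $\gamma-1$ divides the characteristic ideal of only one side of (FE).

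## 5. The dihedral situation

**5.1.** Let $K/F$ be a quadratic extension. Let $K_\infty/K$ be a $\mathbb Z_p^d$-extension with group $\Gamma$, Galois over $F$, such that $\operatorname{Gal}(K/F)$ acts on $\Gamma$ by inversion. Let $A/F$ be an abelian variety with a polarization $\lambda$ of degree prime to $p$, so that $T=T_pA\cong\check T$. Write $X,Z$ for the modules attached to $T$ and $K_\infty/K$.

**5.1.1. Theorem.** *Let $p$ be any prime, and let $A$ be potentially ordinary at the places ramified in $K_\infty/K$. Then $t(X)/Z\sim M\oplus M$ for some $M$. If the reduction at these places is potentially good, then $t(X)\sim M\oplus M$.*

*Proof.* The second statement follows from the first and 2.3.1. We prove the first at each prime $\mathfrak p$ of height one.

*The case $2\notin\mathfrak p$.* We have $\operatorname{Ind}_K^F\mathbb T=T\otimes(\Lambda e_+\oplus\Lambda e_-)$, where $\gamma e_\pm=\gamma^{\mp1}e_\pm$ and a fixed reflection interchanges $e_+$ and $e_-$. The Weil pairing and the hyperbolic symmetric form define a perfect alternating $\Lambda$-bilinear form on this module, with values in $\Lambda(1)$.

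The universal norms are isotropic, by [3, 3.8] at each finite level. They have half the rank of the local $H^1$, by 2.3.1. So their saturations are their own orthogonal complements. By Shapiro's lemma, 3.2.1 and 3.1.1, the module $(t(X)/Z)_{\mathfrak p}$ carries a perfect skew-symmetric form. This form is alternating when $2\notin\mathfrak p$, so the elementary divisors occur in pairs.

*The case $\mathfrak p=(p)$, needed for $p=2$.* Here $Z_{\mathfrak p}=0$, because the $P_v$ have no $p$-torsion.

Fix a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$. Let $\chi_n$ be a character such that $\chi_n(\gamma_i)$ has order $p^{in}$, and put $O_n=\mathbb Z_p[\chi_n]$. For $g\notin p\Lambda$, the valuation of $\chi_n(g)$ tends to $0$. Indeed, for large $n$ the lexicographically least monomial of $g\bmod p$ in the $\gamma_i-1$ dominates. Call a sequence of $O_n$-modules *small* if its terms are killed by elements whose valuations tend to $0$.

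Put $T_n=O_n\otimes_\Lambda\mathbb T$ and $X_n=H^2(\tilde C(T_n,U(H^1_f)))$, formed over $K$. We claim that $O_n\otimes X\to X_n$ has small kernel and cokernel. The $H^3$ of $\tilde C(\mathbb T,U(N(T)))$ is finitely generated over $\mathbb Z_p$, so its Tor groups with $O_n$ are small. It therefore suffices to show that each map

$$O_n\otimes^LU(N_v(T))\to U(H^1_f(K_v,T_n))$$

has a cone with small cohomology.

If $v$ splits completely, the map is a quasi-isomorphism. Otherwise $H^0(K_v,\mathbb T)$ and $H^0(K_v,T_n)$ vanish. Also $N_v$ has no $p$-torsion, since $H^0(K_v,\mathbb T/p)=0$. So after inverting some $g\notin p\Lambda$, the modules $N_v$ and $P_v$ become free and $H^2(K_v,\mathbb T)$ vanishes. Up to small modules, their higher Tor groups therefore vanish, and

$$0\to O_n\otimes N_v\to H^1(K_v,T_n)\to O_n\otimes P_v\to0$$

is exact with free outer terms. The image of the first term lies in $H^1_f(K_v,T_n)$, and both have half the rank of the middle term. Their quotient is torsion, hence small. This proves the claim.

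Next we show that the torsion of $X_n$ has the form $M_n\oplus M_n$ as an $O_n$-module. Put $R=\mathbb Z[\chi_n]$, and form the twisted abelian variety $B=A\otimes(Re_+\oplus Re_-)$ over $F$. Its Tate module is $\operatorname{Ind}_K^FT_n$, so $X_n$ is dual to the $p$-primary Selmer group of $B^t/F$.

Let $\delta$ generate the inverse different of $R$. For $\alpha\in R$, the quadratic form $xe_++ye_-\mapsto\operatorname{Tr}(\delta\alpha xy)$ is Galois invariant. Its bilinear form, tensored with $\lambda$, gives $\lambda_\alpha=\lambda_1\circ\alpha=\alpha^t\circ\lambda_1:B\to B^t$. The degree of $\lambda_1$ is prime to $p$.

Over $K$ we have $B=B_+\times B_-$. There is a unique line bundle class $\mathcal L$, trivial on both factors, with $\phi_{\mathcal L}=\lambda_\alpha$. By uniqueness it is Galois invariant, hence defined over $F$. By Tate's theorem, in the form [23, Theorem 5], the Cassels–Tate pairing then satisfies $\langle x,\lambda_1\alpha x\rangle=0$ for all $x$ and $\alpha$. So the $p$-primary Tate–Shafarevich group of $B$, modulo its divisible part, carries a perfect alternating $O_n$-bilinear form with values in $O_n^\vee\cong\operatorname{Frac}(O_n)/O_n$. This gives $M_n$.

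Now write $X_{\mathfrak p}\cong\Lambda_{\mathfrak p}^r\oplus\bigoplus_i\Lambda_{\mathfrak p}/p^{m_i}$. Up to small modules, $X_n$ is $O_n^r\oplus\bigoplus_iO_n/p^{m_i}$. Fix $m\ge1$, and choose $c_n\in O_n$ with valuation tending to $m-\frac12$. The minimal number of generators of an $O_n$-module cannot increase on passing to a subquotient. So for large $n$, the module $c_nX_n$ has rank $r$ and needs exactly $r+\#\{i:m_i\ge m\}$ generators. Hence $\#\{i:m_i\ge m\}$ is even for every $m$. □

## 6. The non-ordinary situation

We use the following case of a theorem of Coates and Greenberg [4, §4].

(CG) Let $B$ be an abelian variety over a $p$-adic field $k$, with potentially good reduction of $p$-rank $0$. If $k_\infty/k$ is a ramified $\mathbb Z_p$-extension, the Kummer image is all of $H^1(k_\infty,B[p^\infty])$.

**6.1. The $\mu$-invariant.** For $A/\mathbb Q$, let $m(A)$ be the $\mu$-invariant of $t(X(A))$ over the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty$.

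**6.1.1. Theorem.** *For every odd $p$ there is an abelian variety $A/\mathbb Q$ with $m(A)=m(A^t)+1$.*

*Proof.* Let $B$ be the Jacobian of $y^2+y=x^p$. It has a rational point of order $p$, fixed by its complex multiplication by $\zeta_p$. Since $T_pB$ has rank one over $\mathbb Z_p[\zeta_p]$, the reduction at $p$ is potentially good of $p$-rank $0$.

For $B'$ isogenous to $B$, the composition factors of $B'[p]$ are powers of the mod $p$ cyclotomic character. So $H^2(G_{\mathbb Q_\infty,S},B'[p])$ is finite, by Ferrero–Washington [5].

We claim that an exact sequence $0\to B'\to A'\to A''\to0$ gives $m(A')=m(A'')$. Work modulo groups cofinitely generated over $\mathbb Z_p$. Then the $H^0$ terms, the local cohomology away from $p$, and the global $H^2$ of $B'[p^\infty]$ all vanish. At $p$, the Kummer image of $A'$ maps onto that of $A''$, and by (CG) it is the full inverse image of the latter. We obtain

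$$0\to X(A'')_{(p)}\to X(A')_{(p)}\to H^1(G_{\mathbb Q_\infty,S},B'[p^\infty])^\vee_{(p)}\to0 .$$

The last term is torsion-free, since $H^1(B'[p^\infty])/p$ embeds in $H^2(B'[p])$. This proves the claim.

Take a prime $\ell\equiv1\pmod{12p}$ and let $J=J_0(\ell)$. Its cuspidal group contains $\Phi=\mathbb Z/p$, which is killed by an Eisenstein maximal ideal $\mathfrak m$ [18]. Since $T_p\equiv1+p\pmod{\mathfrak m}$, the direct factor $J[\mathfrak m^\infty]$ of $J[p^\infty]$ is ordinary. Its Selmer group is cotorsion by Kato [12, 17.4].

By the isogeny formula [21], dividing this factor by $\Phi$ increases $\mu$ by the length of $\Phi(\mathbb R)$ minus the length of the connected part of $\Phi$ at $p$. This difference is $1$. The other factors are unchanged, so $m(J/\Phi)=m(J)+1$.

Put $A=(J\times B)/\Phi$, with $\Phi$ embedded diagonally. There are exact sequences

$$0\to B\to A\to J/\Phi\to0,\qquad 0\to(B/\Phi)^t\to A^t\to J\to0 .$$

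By the claim, $m(A)=m(J/\Phi)$ and $m(A^t)=m(J)$. □

**6.2. Elliptic curves.** Let $p=3$ and $K=\mathbb Q(\theta)$ with $\theta^2=-2$. The places above $3$ are $v=(1+\theta)$ and $\bar v=(1-\theta)$. Let $\tau^2=-\theta$, and let $E$ be the quadratic twist by $K(\tau)/K$ of

$$E_0:\ y^2+axy+y=x^3,\qquad a=7-2\theta .$$

**6.2.1. Theorem.** *There is a $\mathbb Z_3$-extension $K_\rho/K$, cut out by a character $\rho:G_K\to1+3\mathbb Z_3$ of infinite order, over which*

$$t(X(E))\sim\mathbb Z_3(\rho^{-1}).$$

*The same holds for $FK_\rho/F$, for some field $F$ of degree $12$ over $K$ over which $E$ has good reduction at all places above $3$. In both cases the characteristic ideal is not $\iota$-stable.*

The idea is to find a module of codimension two over the $\mathbb Z_3^2$-extension, of the kind studied in [2], supported at a single character. We then take the $\mathbb Z_3$-extension through that character.

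*Local data.* Let $\beta$ be the character of $K(\tau)/K$, let $\omega$ be the mod $3$ cyclotomic character, and put $\alpha=\beta\omega$. The point $(0,0)$ of $E_0$ gives an exact sequence

$$0\to\beta\to E[3]\to\alpha\to0 .$$

The discriminant of $E_0$ is $\Delta=a^3-27=(4-2\theta)(71-34\theta)$, of norm $2^3\cdot3^3\cdot19\cdot43$. Let $S$ consist of $\infty$, $\bar v$ and the divisors of $\Delta$.

- At $v$ we have $\theta\equiv5$ and $a\equiv-3\pmod{27}$. So $\beta=1$, $\operatorname{ord}\Delta=3$, $\Delta\in3\mathbb Q_3^{\times2}$ and $\operatorname{ord}j=3$. The reduction is potentially supersingular.
- At $\bar v$ the character $\beta$ is unramified and non-trivial. The reduction is good and ordinary, and $\beta\subset E[3]$ maps isomorphically onto $T^-/3$, where $T=T_3E$.
- At $(\theta)$ both $\alpha$ and $\beta$ are ramified.
- At the divisors of norm $19$ and $43$ we have $\theta\equiv6$ and $\theta\equiv16$ respectively. So $-\theta$ is a non-square there, while $\omega=1$.

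Thus $F=K$ satisfies the following condition on a finite extension $F/K$.

(H1) $F$ has a single place above $v$, again written $v$, and $\mu_3\not\subset F_v$. At every other finite place above $S$, both $\alpha$ and $\beta$ are non-trivial.

Under (H1), the local complexes of $\alpha$ and $\beta$ are acyclic at the finite places of $S$ prime to $3$. Define

$$\mathcal C_\alpha=\operatorname{Cone}\big(C(\alpha)\to C_v(\alpha)\big)[-1],\qquad \mathcal C_\beta=\operatorname{Cone}\Big(C(\beta)\to\bigoplus_{w\mid\bar v}C_w(\beta)\Big)[-1].$$

These complexes are dual by (PT). They have Euler characteristic $0$ and no cohomology outside degrees $1$ and $2$. In each case $H^1$ is the kernel of the localization map. So the vanishing of either kernel is equivalent to

(H2) $\mathcal C_\alpha$ and $\mathcal C_\beta$ are acyclic.

**6.2.2. Lemma.** *The field $K$ satisfies (H2).*

*Proof.* The field $K(\tau)=\mathbb Q(\sqrt[4]{-2})$ has discriminant $2^{11}$ and Minkowski bound less than $7$. Its primes of norm at most $6$ are $(\tau)$ and $(1\pm\tau)$. So its class number is $1$.

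By Kummer theory, $H^1(G_{K,S},\alpha)$ is the minus part of the $S$-units of $K(\tau)$ modulo cubes. It has dimension $2$, since $v$ and $\infty$ are the only places of $S$ that split.

It contains $(1+\tau)/(1-\tau)$ and the unit $1+\theta+\theta\tau$, of relative norm $-1$. Embed $K(\tau)$ in $K_v$ with $\tau\equiv2\pmod9$. The first element is then a uniformizer and the second is $\equiv7\pmod9$. They are independent modulo cubes, so localization at $v$ is injective. □

For a $\mathbb Z_3^d$-extension $F_\infty/F$, put

$$\mathcal C=\operatorname{Cone}\Big(C(\mathbb T)\to\bigoplus_{w\mid\bar v}C_w(\mathbb T^-)\Big)[-1].$$

This is a perfect complex, and its formation commutes with derived base change to quotients of $\Lambda$.

**6.2.3. Lemma.** *Assume (H1) and (H2), and that $F_\infty$ has a single place above $v$. Then:*

1. *$\mathcal C\cong[\Lambda^{1+[F:K]}\to\Lambda]$ in degrees $1,2$, and $H^2(\mathcal C)/3=\mathbb F_3$;*
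2. *$H^2(\mathcal C)$ maps onto $H^2(F_v,\mathbb T)=E(F_{\infty,v})[3^\infty]^\vee$;*
3. *if $d=1$, $v$ ramifies in $F_\infty$, and $H^2(\mathcal C)\cong\mathbb Z_3(\rho)$, then $t(X(E))\sim\mathbb Z_3(\rho^{-1})$.*

*Proof.* By Nakayama's lemma, (H2) persists after tensoring the coefficients with $\Lambda/3$. The filtration of $E[3]$ then gives

$$(\Lambda/3)\otimes^L\mathcal C\cong C(\Lambda\otimes\alpha)\cong C_v(\Lambda\otimes\mu_3).$$

Its $H^2$ is $(\Lambda/3)_{\Gamma_v}=\mathbb F_3$. The groups $H^i(F_v,\mu_3)$ have dimensions $0$, $1+[F:K]$, $1$. This proves (1). Since $H^2(F_v,\beta)=0$, the map in (2) is an isomorphism modulo the maximal ideal, so it is onto.

For (3), (CG) gives $N_v(T)=0$, so $\bar N_v(T)=H^1(F_v,\mathbb T)$. At $w\mid\bar v$ we have $H^2(F_w,\mathbb T^+)=0$. The proof of 2.3.1 then gives $t(P_w)=0$ and $U(\bar N_w)\cong C_w(\mathbb T^+)$. Hence, by (4),

$$Y(T)=\ker\big(H^2(\mathcal C)\to H^2(F_v,\mathbb T)\big).$$

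The target is finite. Otherwise (2) would give a $G_{F_v}$-stable line in $V_3E$, which is impossible for potentially supersingular reduction. So $Y(T)\cong\mathbb Z_3(\rho)$. Local duality also gives $t(P_v)=0$, so $Z(T)=0$. Now apply 4.1.1(1). □

*Proof of Theorem 6.2.1 over $K$.* The field $K$ has class number $1$, and $1+\theta\equiv5\pmod9$ is not a cube in $K_{\bar v}$. By class field theory, the $\mathbb Z_3^2$-extension $K_\infty$ has a single place above $v$. So $K_{\infty,v}$ is the maximal abelian pro-$3$ extension of $\mathbb Q_3$.

By 6.2.3(1), $H^2(\mathcal C)=\Lambda/(f,g)$, where $(3,f,g)$ is the maximal ideal of the three-dimensional regular ring $\Lambda$. Hence $H^2(\mathcal C)\cong\mathbb Z_3(\rho)$ for some character $\rho:\Gamma\to1+3\mathbb Z_3$.

We show that $\rho$ is ramified at $v$. Let $s$ be a root of

$$s^3-(a+3)s^2+as+1 .$$

This cubic has discriminant $(a^2+3a+9)^2$, and it is Eisenstein at $v$ in the variable $s+1$. So $K_v(s)/K_v$ is cyclic cubic and ramified.

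The point $P=(s,s-s^2)$ lies on $E_0$, which is isomorphic to $E$ over $K_v$. The tangent at $P$ has slope $(1-s^2)/s$, and one finds

$$x(2P)=x(P+(0,0))=1-1/s.$$

Thus $3P=-(0,0)$, and $P$ has order $9$. So inertia acts non-trivially on $E(K_{\infty,v})[3^\infty]$, and $\rho$ is ramified at $v$ by 6.2.3(2).

In particular, $\rho$ cuts out a $\mathbb Z_3$-extension $K_\rho$ ramified at $v$. By base change, $H^2(\mathcal C)$ for $K_\rho/K$ is again $\mathbb Z_3(\rho)$. Now apply 6.2.3(3).

*Passage to good reduction.* We make two quadratic extensions and one cubic extension, preserving (H1) and (H2).

Let $F$ satisfy both conditions. Consider the quadratic characters $\kappa$ of $F$ that equal a prescribed ramified character $\ne\omega$ at $v$ and are trivial at the other finite places of $S$. Each field $F(\kappa)$ satisfies (H1).

The curve $E_1:y^2=x^3+4x^2+2x$ has good reduction outside $2$ and complex multiplication by $\mathbb Z[\theta]$. Let $\phi=1+\theta$, an isogeny of degree $3$, and take the quadratic twist of $E_1/F$ on which $\ker\phi\cong\beta\kappa$.

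We use [1, Theorem 2.1]. In a family of quadratic twists defined by finitely many local conditions, it gives the average order of the $\phi$-Selmer group as $1$ plus the average of $\prod_w\#\operatorname{coker}\phi_w/\#\ker\phi_w$. Here $\phi_w$ is the map on $F_w$-points. In our family the factor at $w$ is $|1+\theta|_w^{-1}$, so the product is $1$ and the average is $2$. Some $\kappa$ therefore has trivial $\phi$-Selmer group.

This Selmer group contains the $\kappa$-part of $H^1(\mathcal C_\beta)$ for $F(\kappa)$, as we check place by place.

- At $v$, the Kummer image has order $3^{[F:K]}$, so it is all of $H^1(F_v,\beta\kappa)$.
- At the other places of $S$, and where $\kappa$ ramifies, the classes in question are locally trivial.
- Elsewhere they are unramified and the twist has good reduction.

The invariant part vanishes by (H2) for $F$. So $F(\kappa)$ satisfies (H2).

Apply this twice, the first time prescribing $\mathbb Q_3(\sqrt3)$. We obtain $F_2/K$ of degree $4$, totally ramified at $v$, with $\Delta$ a square in $F_{2,v}$.

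The polynomial $4x^3+(ax+1)^2$ is Eisenstein in $x+1$, so $\mathbb Q_3(E[2])/\mathbb Q_3$ has group $S_3$. Hence $k=F_{2,v}(E[2])$ is cyclic cubic over $F_{2,v}$. It is not contained in $F_{2,v}K_{\rho,v}$, which lies in a pronilpotent extension of $\mathbb Q_3$. Over $k$, inertia acts on $T_2E$ through $\pm1$ and $12\mid\operatorname{ord}\Delta$. So $E$ has good reduction over $k$.

It remains to globalize $k$. For each non-zero class in $H^1(G_{F_2,S},\mu_3)$, Chebotarev's theorem gives a place where that class is non-zero, $\omega=1$ and $\beta\ne1$. Add these places to $S$. This preserves (H1) and (H2), since the new local complexes are acyclic.

Now no non-zero class of $H^1(G_{F_2,S},\mu_3)$ vanishes on $S\setminus\{v\}$. By Poitou–Tate duality, $H^1(G_{F_2,S},\mathbb Z/3)\to H^1(F_{2,v},\mathbb Z/3)$ is onto. So there is a cyclic cubic extension $F/F_2$, unramified outside $S$, with $F_v=k$. It satisfies (H1). It satisfies (H2) by Shapiro's lemma, since $\mathbb F_3[\operatorname{Gal}(F/F_2)]$ has trivial composition factors.

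The field $FK_\rho$ has a single place above $v$, and $\operatorname{Gal}(FK_\rho/F)=\operatorname{Gal}(K_\rho/K)$. By 6.2.3(1), its module $H^2(\mathcal C)$ is cyclic over $\mathbb Z_3$. After inverting $3$, restriction and corestriction exhibit $\mathbb Q_3(\rho)$ as a direct factor. So this module is $\mathbb Z_3(\rho)$, and 6.2.3(3) applies. □

**6.2.4. Remark.** These examples do not decide whether the distinguished polynomial of $t(X(A))$ is always $\iota$-stable over the *cyclotomic* extension.
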